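\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Torelli}{\mathcal{I}}
\newcommand{\mcg}{\mathcal{M}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[Equivalence relations for trisections]
{Equivalence relations for trisections\\ and exotic smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed oriented smooth $4$-manifold can be described by three handlebodies bounded by the same surface. Lambert-Cole showed that two such manifolds, built without $1$-handles or $3$-handles and having the same intersection form, differ by regluing one handlebody with an element of the Johnson kernel. We study whether the deeper terms of the Johnson filtration, or the finite-type invariants of Goussarov and Habiro, can detect exotic smooth structures. We prove that, for two $s$-cobordant $4$-manifolds with arbitrary fundamental group, the regluing map can be taken, after stabilization, in any term of the lower central series of the Torelli group. We deduce that, among $4$-manifolds with trivial first homology, each of the relations $Y_k$ and $J_k$ is classified by the intersection form. In particular, no finite-type invariant of trisections distinguishes two homeomorphic simply connected $4$-manifolds.
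\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a closed connected oriented surface $\Sigma$ of genus $g$. A \emph{cut system} $\alpha$ is a family of $g$ disjoint simple closed curves on $\Sigma$ with connected complement. We regard it up to isotopy and slides, so that it amounts to a handlebody $H_\alpha$ with boundary $\Sigma$. A triple of cut systems
$$
T=(\Sigma;\alpha,\beta,\gamma)
$$
is a \emph{trisection diagram} if the union of any two of the three handlebodies is a connected sum of copies of $S^1\times S^2$ (possibly $S^3$). Such a diagram determines a closed oriented smooth $4$-manifold. Gay and Kirby proved that all closed connected oriented smooth $4$-manifolds arise in this way, and that two diagrams of the same manifold become diffeomorphic after \emph{stabilizations}, i.e.\ connected sums with the three genus one diagrams of $S^4$ \cite{GK,MSZ}.

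An element $f$ of the mapping class group $\mcg(\Sigma)$ can be used to reglue one of the handlebodies:
$$
f\cdot T:=(\Sigma;f(\alpha),\beta,\gamma).
$$
There are two classical ways to measure how mild this modification is. For a group $G$ we write $\Gamma_1G:=G$ and $\Gamma_{k+1}G:=[G,\Gamma_kG]$. The $k$-th term $\mcg(\Sigma)[k]$ of the \emph{Johnson filtration} is the kernel of the outer action of $\mcg(\Sigma)$ on $\pi_1(\Sigma)/\Gamma_{k+1}\pi_1(\Sigma)$. Its first term is the \emph{Torelli group} $\Torelli(\Sigma)$ and its second term is the \emph{Johnson kernel}. The lower central series of the Torelli group is a finer filtration:
$$
\Gamma_k\Torelli(\Sigma)\subset\mcg(\Sigma)[k].
$$
(See \cite{Kuno} for a recent survey.) We say that two closed $4$-manifolds $X$ and $X'$ are \emph{$Y_k$-equivalent} if there are a trisection diagram $T$ of $X$ and an $f\in\Gamma_k\Torelli(\Sigma)$ such that $f\cdot T$ is a trisection diagram of $X'$. If we only require $f\in\mcg(\Sigma)[k]$, we say that they are \emph{$J_k$-equivalent}.

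This terminology is borrowed from dimension three, where Heegaard splittings play the role of trisections and where both relations carry a lot of information. The $Y_k$-equivalence was introduced by Goussarov \cite{Goussarov} and Habiro \cite{Habiro} as the geometric counterpart of finite-type invariants. Among homology $3$-spheres, it is classified by the Rochlin invariant for $k=2$ and by the Casson invariant for $k=3$ \cite{Habiro}. All homology $3$-spheres are $J_k$-equivalent for $k=2$, $3$ and $4$, by results of Morita \cite{Morita}, Pitsch \cite{Pitsch} and Faes \cite{Faes} respectively, but Pitsch and Riba showed that this fails for $k=5$ \cite{PR}. Massuyeau and Meilhan classified the relations $Y_3$ and $J_3$ for homology cylinders \cite{MM}. Their approach is to replace computations in the Torelli group by surgeries along claspers, and they observe that such surgeries can always be gathered on a single Heegaard surface.

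Much less is known in dimension four. The homology and the intersection form of a $4$-manifold depend only on the three Lagrangian subgroups of $H_1(\Sigma)$ spanned by $\alpha$, $\beta$ and $\gamma$ \cite{FKSZ}, so that they are preserved by $Y_1$-equivalence. Lambert-Cole proved an analogue of Morita's theorem \cite{LC}: two closed $4$-manifolds which have handle decompositions without $1$-handles or $3$-handles, and which have isomorphic intersection forms, are $J_2$-equivalent. To our knowledge, it has remained open whether the higher relations distinguish smooth structures, as the three-dimensional situation would suggest. If they did, exotic structures could be detected in the nilpotent quotients of surface groups or of Torelli groups. Our main result shows that they do not distinguish $s$-cobordant manifolds.

\begin{thmA}
Let $X$ and $X'$ be closed connected oriented smooth $4$-manifolds. If $X$ and $X'$ are smoothly $s$-cobordant, then they are $Y_k$-equivalent for every $k\geq1$. This applies in particular if $X$ and $X'$ are homeomorphic and $H_1(X;\Z_2)=0$.
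\end{thmA}

\noindent
There is no assumption on the fundamental group in the first statement. One may start from any trisection diagrams of $X$ and $X'$, provided that they are stabilized enough times (Lemma~\ref{lem:any}). The number of stabilizations depends on $k$, and we give no bound for it.

For general $4$-manifolds, the relation $Y_{k+1}$ is strictly finer than $Y_k$ (Example~\ref{ex:strict}). The hierarchy collapses when the first homology group vanishes, and we then obtain a complete classification. Finite-type invariants of trisections are defined in \S\ref{subsec:FTI}.

\begin{thmB}
Let $X$ and $X'$ be closed connected oriented smooth $4$-manifolds such that $H_1(X)=H_1(X')=0$. Then the following five conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ and $X'$ have isomorphic intersection forms;
\item[(b)] $X$ and $X'$ are $Y_1$-equivalent;
\item[(c)] $X$ and $X'$ are $J_k$-equivalent for every $k\geq1$;
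\item[(d)] $X$ and $X'$ are $Y_k$-equivalent for every $k\geq1$;
\item[(e)] every finite-type invariant, with values in any abelian group, takes the same value on $X$ and $X'$.
\end{enumerate}
\end{thmB}

\noindent
Up to stabilization, this extends Lambert-Cole's theorem from the Johnson kernel to all terms of both filtrations, and it removes the hypothesis on handle decompositions. For the zero form, it says that every homology $4$-sphere is $Y_k$-equivalent to $S^4$ for all $k$. Thus there is no finite-type analogue of the Rochlin or Casson invariant for homology $4$-spheres.

Abrams, Gay and Kirby encode a trisection by its \emph{group trisection}: this is the cube of epimorphisms between the fundamental groups of $\Sigma$, of the three handlebodies, of their three pairwise unions and of the $4$-manifold \cite{AGK}. They show that this cube determines the smooth manifold. Its nilpotent quotients behave differently.

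\begin{corC}
Assume that $X$ and $X'$ are smoothly $s$-cobordant, or that they have trivial first homology and isomorphic intersection forms. Then all finite-type invariants agree on $X$ and $X'$. Moreover, for every $k\geq1$, any two group trisections of $X$ and $X'$ have stabilizations which become isomorphic when each group $G$ of the cube is replaced by $G/\Gamma_{k+1}G$.
\end{corC}

\noindent
In particular, the group-theoretic form of the smooth four-dimensional Poincar\'e conjecture given in \cite{AGK} holds modulo every term of the lower central series.

The proofs carry the approach of \cite{MM} over to dimension four. In \S\ref{sec:prelim} we show that clasper surgeries on a Kirby diagram can be gathered on a trisection surface. The claspers are supplied by the work of Freedman and Quinn \cite{FQ}. The Whitney disks needed to trivialize an $s$-cobordism may fail to embed smoothly, but embedded gropes of any height can always be found in their place. In \S\ref{sec:gropes} we describe a thickened grope as a $2$-handle modified by claspers of high degree. This is a version of the correspondence between gropes and claspers, for which see Habiro \cite{Habiro} and Conant and Teichner \cite{CT}. In \S\ref{sec:A} we undo these claspers at both ends of the $s$-cobordism simultaneously, after which the Whitney trick applies. The comparison of the two ends through a submanifold of the middle level is familiar from the cork theorem \cite{CFHS,Matveyev}. Theorem~B is proved in \S\ref{sec:B}. A result of a similar nature is known for embedding calculus, by different methods \cite{KK}.

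Throughout the paper, manifolds are smooth, compact and oriented, and homeomorphisms and diffeomorphisms preserve orientations. Homology has integer coefficients unless we indicate otherwise. If $L$ is a framed link in the boundary of a $4$-manifold $Z$, then $Z[L]$ is the result of attaching $2$-handles to $Z$ along $L$.

\section{Preliminaries on surgeries and diagrams}\label{sec:prelim}

This section translates the $Y_k$-equivalence of $4$-manifolds into the language of Kirby diagrams. An integer $k\geq1$ is fixed.

\subsection{Torelli surgeries and claspers}\label{subsec:claspers}

Let $M$ be a connected $3$-manifold, let $S\subset\interior(M)$ be a connected surface with one boundary component, and let $s\in\Gamma_k\Torelli(S)$. We denote by $M_s$ the manifold obtained by replacing a regular neighborhood $S\times[-1,1]$ with the mapping cylinder of $s$, and we call this operation a \emph{Torelli surgery of level $k$}. If $S$ is disjoint from a framed link $L$, then $L$ is also a framed link in $M_s$.

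Both $S\times[-1,1]$ and the mapping cylinder are regular neighborhoods of graphs. Hence any link or graph, in $M$ or in $M_s$, can be pushed off the surgered region by an isotopy supported near that region. In particular, two successive surgeries can be made disjoint, and they can then be merged by joining their surfaces with a band. The inverse of a Torelli surgery is a Torelli surgery of the same level. Thus being related by \emph{one} Torelli surgery of level $k$ is an equivalence relation on the diffeomorphism classes of pairs $(M,L)$.

We refer to \cite{Habiro} or \cite[\S2.2]{MM} for claspers. We only use tree claspers, and the \emph{degree} of a tree clasper is its number of nodes. A \emph{root} is a leaf which bounds a disk whose interior misses the clasper, and which is $0$-framed with respect to that disk. We need the following facts.
\begin{enumerate}
\item[(C1)] Surgery along a tree clasper of degree at least $k$ is a Torelli surgery of level $k$ performed in a regular neighborhood of the clasper. See \cite{Habiro}, \cite[Appendix]{Massuyeau} and \cite[Proposition 2.2]{MM}.
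\item[(C2)] If a tree clasper $C$ has a root, and if $U$ is a regular neighborhood of the union of $C$ with the root disk, then the surgered manifold $U_C$ is diffeomorphic to $U$ relative to the boundary \cite[\S3]{Habiro}.
\item[(C3)] Two $0$-framed leaves which form a Hopf link in a ball, and are otherwise unlinked, can be deleted and their edges joined, without changing the result of the surgery. This is move 2 of \cite[Proposition 2.7]{Habiro}.
\item[(C4)] If the root disk in (C2) meets a knot once, then surgery multiplies the homotopy class of that knot by an iterated commutator of the other leaves, bracketed according to the shape of the tree \cite{Habiro,CT}.
\end{enumerate}

\begin{definition}
Two framed links $L$ and $L'$ in the same $3$-manifold $M$ differ by a \emph{$k$-move} if there are a handlebody $U\subset M$, a Torelli surgery of level $k$ along a surface in $\interior(U)\setminus L$, and a diffeomorphism $M_s\to M$ which is the identity outside $U$ and carries $L$ to $L'$.
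\end{definition}

\noindent
By (C1) and (C2), surgery along a rooted tree clasper of degree at least $k$ is a $k$-move.

\begin{lemma}\label{lem:extend}
Assume that $L$ and $L'$ differ by a $k$-move, and let $R'$ be a framed link in $M\setminus L'$. After an isotopy of $R'$ in $M\setminus L'$, there is a framed link $R\subset M\setminus L$ such that $L\cup R$ and $L'\cup R'$ differ by a $k$-move.
\end{lemma}

\begin{proof}
We regard $R'$ as a link in $M_s\setminus L$ and push it off the mapping cylinder. It then comes from a link $R$ in $M$ which is disjoint from $L$ and from the surface.
\end{proof}

\subsection{An equivalence relation on Kirby diagrams}

A \emph{Kirby diagram} is a pair $(M,L)$, taken up to diffeomorphism, where $M$ is diffeomorphic to a connected sum of copies of $S^1\times S^2$ and $L\subset M$ is a framed link. Let $Z$ be a connected $4$-manifold. We consider handle decompositions of $Z$ with one $0$-handle, and with one $4$-handle if $Z$ is closed and none otherwise. Such a decomposition gives a \emph{Kirby diagram of $Z$}: the manifold $M$ bounds the union of the handles of index at most $1$, and $L$ is the attaching link of the $2$-handles. The handles of index $3$ and $4$ are not recorded. Nevertheless, a closed manifold is determined by any of its Kirby diagrams \cite{LP}. We call $Z$ a \emph{$2$-handlebody} if it has a decomposition without handles of index $3$ or $4$.

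A \emph{birth} is the connected sum of $(M,L)$ with either $(S^1\times S^2,S^1\times\{*\})$ or the $0$-framed unknot in $S^3$. These correspond to the creation of a cancelling pair of handles, of indices $(1,2)$ or $(2,3)$. A \emph{slide} is a handle slide among the components of $L$. Births and slides take Kirby diagrams of $Z$ to Kirby diagrams of $Z$. Conversely, by Cerf theory, any two Kirby diagrams of $Z$ are related by slides, births and inverses of births. See \cite{Cerf,Kirby} and \cite[\S4.2, \S5.1]{GS}.

\begin{definition}
We denote by $\approx_k$ the equivalence relation on Kirby diagrams generated by births, slides and Torelli surgeries of level $k$ in the complement of the link. For connected $4$-manifolds, we write $Z\approx_kZ'$ if their Kirby diagrams are equivalent in this sense.
\end{definition}

\noindent
This does not depend on the choice of the diagrams. Note that $Z$ is $\approx_k$-equivalent to the union of its handles of index at most $2$.

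\begin{lemma}\label{lem:attach}
Let $Z$ be a $2$-handlebody, and let $L,L'\subset\partial Z$ be framed links which differ by a $k$-move. Then $Z[L]\approx_kZ[L']$.
\end{lemma}

\begin{proof}
Let $(M,J)$ be a Kirby diagram coming from a decomposition of $Z$ without $3$-handles. Then $\partial Z$ is the result of surgery on $J$, and we denote by $J^*\subset\partial Z$ the cores of the surgery solid tori. The handlebody $U$ which supports the $k$-move is a regular neighborhood of a graph. After applying the same ambient isotopy to $U$, $L$ and $L'$, we can therefore assume that $U$ misses $J^*$. Since $L$ and $L'$ coincide outside $U$, we can also assume that they miss $J^*$. Now $U$, $L$ and $L'$ lie in $\partial Z\setminus J^*=M\setminus J$. The pairs $(M,J\cup L)$ and $(M,J\cup L')$ are Kirby diagrams of $Z[L]$ and $Z[L']$, and they differ by a Torelli surgery of level $k$.
\end{proof}

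\begin{lemma}\label{lem:gather}
If $Z\approx_kZ'$, then $Z$ and $Z'$ have Kirby diagrams which differ by one Torelli surgery of level $k$.
\end{lemma}

\begin{proof}
For Kirby diagrams $D$ and $E$, we write $D\to E$ if $E$ is obtained from $D$ by births and slides, and $D\sim E$ if they differ by one Torelli surgery of level $k$. We make two observations.

(1) If $D\to E_1$ and $D\to E_2$, then there is an $E$ with $E_1\to E$ and $E_2\to E$. Indeed slides are invertible, and births, which take place in small balls, commute with slides and with each other.

(2) If $D\sim D'$ and $D\to E$, then there is an $E'$ with $D'\to E'$ and $E\sim E'$. Indeed the ball of a birth, or the band of a slide, can be made disjoint from the surgered region. The same move can then be performed on $D'$.

Consider now the following relation between $D$ and $D'$: there exist $E,E'$ such that $D\to E$, $D'\to E'$ and $E\sim E'$. It is reflexive and symmetric, and it contains the generators of $\approx_k$. It is transitive by (1), (2) and the transitivity of $\sim$. Hence it coincides with $\approx_k$. If $D$ and $D'$ are Kirby diagrams of $Z$ and $Z'$, so are $E$ and $E'$.
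\end{proof}

\subsection{From Kirby diagrams to trisections}

The next statement is the four-dimensional counterpart of \cite[Lemma 2.1]{MM}, and we adapt the proof given there.

\begin{proposition}\label{prop:trisection}
Let $X$ and $X'$ be closed connected $4$-manifolds. If $X\approx_kX'$, then $X$ and $X'$ are $Y_k$-equivalent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gather}, there is a Kirby diagram $(M,L)$ of $X$ such that $(M_s,L)$ is a Kirby diagram of $X'$, for some surface $S\subset M\setminus L$ and some $s\in\Gamma_k\Torelli(S)$. Let $V$ be the disjoint union of a tubular neighborhood of $L$ and a one-sided collar $S\times[0,1]$ of $S=S\times\{0\}$. The exterior of $V$ is connected, so that it is built on $\partial V$ from $1$-handles, $2$-handles and one $3$-handle. After an isotopy, the feet of the $1$-handles miss $S$. Let $H_\beta$ be the union of $V$ with these $1$-handles, and let $H_\alpha$ be its exterior. Then $M=H_\alpha\cup H_\beta$ is a Heegaard splitting whose surface $\Sigma$ contains $S$.

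The components of $L$ are cores of distinct handles of $H_\beta$. Therefore surgery on $L$ turns $H_\beta$ into another handlebody $H_\gamma$ bounded by $\Sigma$. As in \cite{GK}, we cut $X$ into three pieces. The first is the union of the handles of index at most $1$. The second is $H_\beta\times[0,1]$ together with the $2$-handles. The third is the rest of $X$, which is diffeomorphic to the union of the handles of index $3$ and $4$. In the second piece, each $2$-handle cancels a $1$-handle of $H_\beta\times[0,1]$. Thus all three pieces are boundary connected sums of copies of $S^1\times D^3$, and their boundaries are
$$
H_\alpha\cup H_\beta,\qquad H_\beta\cup H_\gamma,\qquad H_\gamma\cup H_\alpha.
$$
So $T:=(\Sigma;\alpha,\beta,\gamma)$ is a trisection diagram of $X$.

The manifold $M_s$ has a Heegaard splitting with the same pair $(H_\beta,L)$, to which $H_\alpha$ is now glued by the extension $f$ of $s^{\pm1}$ to $\Sigma$. The same construction shows that $f\cdot T$ is a trisection diagram of $X'$, and we have $f\in\Gamma_k\Torelli(\Sigma)$.
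\end{proof}

\begin{lemma}\label{lem:any}
Let $T$ and $T'$ be trisection diagrams of two $Y_k$-equivalent manifolds. After stabilizing both diagrams, $T'$ is diffeomorphic to $f\cdot T$ for some $f$ in the $k$-th term of the lower central series of the Torelli group.
\end{lemma}

\begin{proof}
Let $T_0$ and $f_0\cdot T_0$ be diagrams which realize the equivalence on a surface $\Sigma_0$. The Torelli group of the complement of an open disk in $\Sigma_0$ surjects onto $\Torelli(\Sigma_0)$. So $f_0$ lifts to the $k$-th term of its lower central series, and we can stabilize $T_0$ and $f_0\cdot T_0$ simultaneously in that disk. Stabilizations commute with each other. By the uniqueness theorem of Gay and Kirby, after enough stabilizations of each of the three types we obtain stabilizations of $T$ and $T'$.
\end{proof}

\subsection{Finite-type invariants and nilpotent quotients}\label{subsec:FTI}

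The result of twisting a trisection diagram need not be a trisection diagram, so that finite-type invariants have to be defined on a larger set. Let $\mathcal T$ be the set of diffeomorphism classes of triples $f\cdot T$, where $T$ is a trisection diagram of any genus and $f$ belongs to the Torelli group. This set is closed under stabilization.

\begin{definition}
Let $F$ be a map from $\mathcal T$ to an abelian group which is unchanged by stabilization. It is a \emph{finite-type invariant} of degree at most $d$ if, for every triple $T\in\mathcal T$ on a surface $\Sigma$, the linear extension to $\Z[\Torelli(\Sigma)]$ of the map $f\mapsto F(f\cdot T)$ vanishes on the $(d+1)$-st power of the augmentation ideal.
\end{definition}

\noindent
Such a map restricts to a diffeomorphism invariant of closed $4$-manifolds. The condition of Goussarov and Habiro, which involves alternating sums over $d+1$ disjoint Torelli surgeries in $H_\alpha$, implies ours: one takes parallel surfaces, as in the proof of \cite[Lemma 2.3]{MM}.

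\begin{lemma}\label{lem:invariants}
\emph{(1)} Finite-type invariants of degree less than $k$ agree on $Y_k$-equivalent manifolds.

\emph{(2)} If $T$ and $f\cdot T$ are trisection diagrams and $f\in\mcg(\Sigma)[k]$, then their group trisections become isomorphic when each group $G$ is replaced by $G/\Gamma_{k+1}G$.
\end{lemma}

\begin{proof}
If $f\in\Gamma_k\Torelli(\Sigma)$, then $f-1$ lies in the $k$-th power of the augmentation ideal, which proves (1). Each group of the cube is the quotient of $\pi:=\pi_1(\Sigma)$ by the normal closure of some of the three cut systems. If $f\in\mcg(\Sigma)[k]$, then $\alpha$ and $f(\alpha)$ have the same normal closure in $\pi/\Gamma_{k+1}\pi$, which proves (2).
\end{proof}

\begin{example}\label{ex:strict}
Let $M$ be the connected sum of $k+1$ copies of $S^1\times S^2$, and let $K\cup K'\subset M$ be a $0$-framed Hopf link in a ball. This is a Kirby diagram of a closed manifold $X$ whose fundamental group is free on $x_0,\dots,x_k$. By (C4), a $k$-move away from the disk bounded by $K'$ makes $K$ represent an iterated commutator $w$ of $x_0,\dots,x_k$. Since $K'$ is still a $0$-framed meridian of $K$, surgery on the new link gives back $M$. So we get a Kirby diagram of a closed manifold $X'$ with $\pi_1(X')=\langle x_0,\dots,x_k\mid w\rangle$. The manifolds $X$ and $X'$ are $Y_k$-equivalent by Proposition~\ref{prop:trisection}. They are not $J_{k+1}$-equivalent, because the quotients of their fundamental groups by $\Gamma_{k+2}$ have different Hirsch lengths.
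\end{example}

\section{Gropes and claspers}\label{sec:gropes}

Here we compare a thickened grope with a $2$-handle, and we state the existence theorem for gropes on which the proof of Theorem~A relies.

\subsection{Thickened gropes}

We follow the conventions of \cite{FQ,DET}, but our gropes have no caps. Let $F$ be a connected surface of genus $r$ with one boundary component. The manifold $F\times D^2$, with attaching region $\partial F\times D^2$, is a \emph{thickened grope of height $1$}. Let $(a_j,b_j)_{j=1}^r$ be a system of meridians and parallels on $F$. The circles $a_j\times\{1\}$ and $b_j\times\{-1\}$ are disjoint in $F\times S^1$, and they are framed by the surfaces $F\times\{\pm1\}$. We call them the \emph{tips}. A \emph{thickened grope of height $h+1$} is obtained by attaching a thickened grope of height $h$ along each tip of $F\times D^2$. The surface $F$ is the \emph{first stage}, and the grope is \emph{dyadic} if all the other surfaces used in its construction have genus one.

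Thickened gropes have a standard description in Kirby calculus, see \cite[Chapter 12]{FQ} or \cite[Chapter 13]{DET}. Let $G$ be a thickened dyadic grope of height $h$ whose first stage has genus $r$, and let $K$ be a framed knot in the boundary of a $4$-manifold. Take $r$ parallel meridians $\mu_1,\dots,\mu_r$ of $K$, and let $B_j$ be the $h$-fold iterated untwisted Bing double of $\mu_j$. Then
\begin{equation}\label{eq:Bing}
\parbox{0.82\textwidth}{attaching $G$ along $K$ is the same as attaching the $1$-handles given by the dotted link $B_1\cup\dots\cup B_r$ and a $2$-handle along $K$.}
\end{equation}
For $h=1$ this is the usual picture of $F\times D^2$ by Borromean rings, in which the tips are $0$-framed meridians of the dotted circles. When a genus one stage is attached to such a tip, its $2$-handle cancels the dotted circle, which is thereby replaced with its Bing double.

\subsection{Description by $k$-moves}

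\begin{proposition}\label{prop:grope}
Let $Z$ be a $4$-manifold and let $K\subset\partial Z$ be a framed knot with tubular neighborhood $V$. Let $G$ be a thickened dyadic grope of height $h$, with $2^h-1\geq k$. Then attaching $G$ along $K$ is the same as attaching some $1$-handles in $V\setminus K$, followed by a $2$-handle along a framed knot $K^G$ which is obtained from $K$ by finitely many $k$-moves. These moves are supported in the part of the new boundary that replaces $V$, and they depend only on $G$.
\end{proposition}

\begin{proof}
We use the notation of \eqref{eq:Bing}. Let $V_j\subset V\setminus K$ be disjoint tubular neighborhoods of the $\mu_j$, with $B_j\subset V_j$.

\begin{claim}
There are a trivial link $O_j\subset V_j$ and a tree clasper $C_j\subset V_j\setminus O_j$ of degree $2^h-1$ such that:
\begin{enumerate}
\item[(i)] one leaf of $C_j$ is $\mu_j$ with the $0$-framing and, apart from this leaf and its edge, $C_j\cup O_j$ lies in a small ball;
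\item[(ii)] the components of $O_j$ bound disjoint disks in that ball, each of which meets $C_j$ once, in a leaf which is a $0$-framed meridian of that component;
\item[(iii)] surgery along $C_j$ turns $(V_j,O_j)$ into a pair diffeomorphic to $(V_j,B_j)$ relative to $\partial V_j$.
\end{enumerate}
\end{claim}

The Borromean rings are obtained from a trivial link by surgery along a clasper of degree $1$ whose leaves are meridians of the three components. Removing a neighborhood of one component, we get the following fact. The Bing double of a framed knot $x$ is obtained, inside a tubular neighborhood of $x$, from a trivial link with two components by surgery along a clasper of degree $1$. The leaves of this clasper are $x$ and a meridian of each of the two components. For $x=\mu_j$, this proves the claim when $h=1$.

We now perform the remaining doublings one component at a time. Let $x$ be a component of the current trivial link, and let $\ell$ be the leaf of the current clasper which encircles it. Clasper surgery preserves the $0$-framing of $x$. Hence doubling the corresponding component after the surgery amounts to doubling $x$ before the surgery. By the above fact, this replaces $x$ with two trivial components and a new clasper of degree $1$ having $x$ as a leaf. By (ii), the leaves $x$ and $\ell$ form a Hopf link to which (C3) applies. The two claspers merge into a tree clasper with one more node, and (i) and (ii) still hold. There are $2^h-1$ doublings in total, which proves the claim.

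Set $O:=\bigcup_jO_j$, $B:=\bigcup_jB_j$ and $C:=\bigcup_jC_j$. By (i), the leaves $\mu_j$ bound disjoint meridian disks of $K$ whose interiors miss $C\cup O$, so that they are roots. Let $U_j\subset V\setminus O$ be disjoint regular neighborhoods of the claspers $C_j$ together with their root disks. By (C2), there is a diffeomorphism $V_C\to V$ which is the identity outside the $U_j$. It fixes $O$, and it takes $K$ to a framed knot $K^G$. With (iii), we obtain diffeomorphisms relative to $\partial V$
$$
(V,K\cup B)\cong(V_C,K\cup O)\cong(V,K^G\cup O).
$$
A diffeomorphism of a solid torus which fixes the boundary is isotopic to the identity relative to the boundary. Hence $K\cup B$ is isotopic to $K^G\cup O$ in $V$. By \eqref{eq:Bing}, attaching $G$ is the same as attaching the $1$-handles given by the dotted link $O$, and a $2$-handle along $K^G$. The link $O$ is split from $K$, so that these $1$-handles are attached away from $K$. Since the $U_j$ miss $O$, they lie in the new boundary, where surgery along each $C_j$ is a $k$-move.
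\end{proof}

\subsection{Whitney gropes}

An $s$-cobordism between manifolds with boundary is understood to be a product along the boundary.

\begin{theorem}[Freedman--Quinn, Krushkal--Quinn]\label{thm:FQ}
Any smooth $s$-cobordism between connected $4$-manifolds has a handle decomposition, with handles of index $2$ and $3$ only, which has the following properties. Let $Q$ be the middle level, let $A=\bigsqcup_iA_i\subset Q$ be the belt spheres of the $2$-handles and let $B=\bigsqcup_iB_i\subset Q$ be the attaching spheres of the $3$-handles.
\begin{enumerate}
\item[(i)] The surfaces $A$ and $B$ are transverse. Apart from one point of $A_i\cap B_i$ for each $i$, the points of $A\cap B$ are paired by framed immersed Whitney disks. These disks have disjoint embedded boundaries, and their interiors miss $A\cup B$.
\item[(ii)] Let $N$ be a thin regular neighborhood of $A\cup B$, and let $K\subset\partial N$ be the link cut out by the Whitney disks, with the framing that they induce. For every $h\geq1$, the framed link $K$ is the attaching link of disjoint thickened gropes of height $h$ smoothly embedded in $Q\setminus\interior(N)$.
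\item[(iii)] These gropes can be chosen dyadic.
\end{enumerate}
\end{theorem}

\noindent
Statements (i) and (ii) are the first steps in the proof of the topological $s$-cobordism theorem. The Whitney disks are constructed, together with the dual spheres required by the disk embedding theorem, in \cite[\S7.1]{FQ} and \cite[Chapter 20]{DET}. They are replaced with capped gropes of any height, with the same framed boundary and with disjointly embedded bodies, in \cite[\S2.7, \S5.1]{FQ} and \cite[Chapters 16 and 17]{DET}. We simply discard the caps. All of this takes place in the smooth category and holds for any fundamental group: the hypothesis that the group is good is only used afterwards, to control the intersections among the caps. Statement (iii) is the grope splitting lemma \cite{Krushkal,KQ}.

\section{Invariance under $s$-cobordism}\label{sec:A}

We now prove Theorem~A. We allow manifolds with boundary, since this is needed in \S\ref{sec:B}.

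\subsection{A neighborhood of the two families of spheres}\label{subsec:N}

Let $Q$ be a connected $4$-manifold. Let $A=\bigsqcup_{i=1}^nA_i$ and $B=\bigsqcup_{i=1}^nB_i$ be two transverse families of disjoint $2$-spheres in $\interior(Q)$, with trivial normal bundles and such that $A_i$ meets $B_i$ for all $i$. We enlarge a regular neighborhood of $A\cup B$ by $1$-handles to obtain a connected submanifold $N\subset Q$. (If $n=0$, we take a ball.) Let $N_A$ and $N_B$ be the results of surgery on $N$ along $A$ and along $B$. These three manifolds have the same boundary.

\begin{lemma}\label{lem:NA}
The manifolds $N_A$ and $N_B$ are $2$-handlebodies.
\end{lemma}

\begin{proof}
The part of $B_i$ outside a tubular neighborhood of $A$ is a planar surface with non-empty boundary. It is built on its boundary from $1$-cells and one $2$-cell. Hence $N$ is obtained from the tubular neighborhood of $A$ by attaching handles of index $1$ and $2$. Surgery replaces this neighborhood with copies of $D^3\times S^1$. Thus $N_A$ has only handles of index at most $2$. Since it is connected, all $0$-handles but one can be cancelled. The same applies to $N_B$.
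\end{proof}

\begin{lemma}\label{lem:Whitney}
In the situation of Theorem~\ref{thm:FQ}, there is a diffeomorphism $N_A[K]\to N_B[K]$ which is the identity on the common boundary.
\end{lemma}

\begin{proof}
The two manifolds are obtained from $N[K]$ by surgery along $A$ and along $B$. In $N[K]$, the parts of the Whitney disks lying in $N$ can be completed by the cores of the $2$-handles. This gives disjoint, embedded and correctly framed Whitney disks whose interiors miss $A\cup B$. By Whitney moves, $B$ is isotopic in the interior of $N[K]$ to a family $B'$ such that $A_i\cap B'_j$ is one point if $i=j$ and is empty otherwise. Surgery along either $A_i$ or $B'_i$ turns a regular neighborhood of $A_i\cup B'_i$ into a $4$-ball. The identity map of the complement of these neighborhoods extends over the balls, since every diffeomorphism of $S^3$ extends over $D^4$ \cite{Cerf4}.
\end{proof}

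\subsection{Proof of Theorem~A}

\begin{theorem}\label{thm:main}
Let $Z$ and $Z'$ be connected $4$-manifolds, possibly with boundary. If they are smoothly $s$-cobordant, then $Z\approx_kZ'$ for every $k\geq1$.
\end{theorem}

\begin{proof}
We choose $h$ such that $2^h-1\geq k$ and we apply Theorem~\ref{thm:FQ}. Let $G$ be the union of the resulting thickened dyadic gropes. We make $N$ connected as in \S\ref{subsec:N}, using $1$-handles which miss $G$. Setting $E:=Q\setminus\interior(N)$, we have
$$
Z=N_A\cup E\qquad\text{and}\qquad Z'=N_B\cup E.
$$

The submanifold $N\cup G$ is a regular neighborhood of a $2$-complex, so that its exterior in $Q$ is connected. We choose a handle decomposition of this exterior, relative to $\partial(N\cup G)$, without $0$-handles and with the least possible number of $4$-handles. We combine it with the handle decomposition of $G$ given by Proposition~\ref{prop:grope}, and we attach all the $1$-handles first. Thus $E$ is built on $\partial N$ from
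\begin{itemize}
\item some $1$-handles, whose feet miss $K$;
\item $2$-handles along a framed link $K^G\cup R$, where $K^G$ is obtained from $K$ by $k$-moves;
\item handles of index $3$ and $4$.
\end{itemize}
Let $Z_A$ and $Z_B$ be the results of attaching these $1$-handles to $N_A$ and to $N_B$. By Lemma~\ref{lem:NA} they are $2$-handlebodies, and they have the same boundary $P$. Handles of index $3$ and $4$ do not appear in Kirby diagrams, so that
\begin{equation}\label{eq:1}
Z\approx_kZ_A[K^G\cup R]\qquad\text{and}\qquad Z'\approx_kZ_B[K^G\cup R].
\end{equation}

Applying Lemma~\ref{lem:extend} repeatedly, we find a framed link $R_0\subset P\setminus K$ such that $K\cup R_0$ and $K^G\cup R$ are related by $k$-moves and isotopies. This construction takes place in $P$, so the same link $R_0$ serves for $Z_A$ and for $Z_B$. Lemma~\ref{lem:attach} gives
\begin{equation}\label{eq:2}
Z_A[K^G\cup R]\approx_kZ_A[K\cup R_0]\qquad\text{and}\qquad Z_B[K^G\cup R]\approx_kZ_B[K\cup R_0].
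\end{equation}

Finally, $K$ lies in $\partial N$ and misses the feet of the $1$-handles. Hence $Z_A[K\cup R_0]$ is obtained from $N_A[K]$ by attaching the $1$-handles and then the $2$-handles along $R_0$. The manifold $Z_B[K\cup R_0]$ is obtained from $N_B[K]$ with the same attaching maps. By Lemma~\ref{lem:Whitney},
\begin{equation}\label{eq:3}
Z_A[K\cup R_0]\cong Z_B[K\cup R_0].
\end{equation}
The theorem follows from \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:3}.
\end{proof}

\noindent
The boundary of the manifold \eqref{eq:3} need not be a connected sum of copies of $S^1\times S^2$. This is why $\approx_k$ has been defined for all Kirby diagrams, and not only for those of closed manifolds.

The first statement of Theorem~A follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:trisection}. The second is then a standard consequence of smoothing theory. A homeomorphism $X\to X'$ gives a smooth structure to a collar of the boundary of the topological $5$-manifold $W:=X\times[0,1]$, with $X$ at one end and $X'$ at the other. By \cite[Essay IV]{KS}, the only obstruction to extending this structure lies in
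$$
H^4(W,\partial W;\Z_2)\simeq H_1(X;\Z_2).
$$
If this group is trivial, then $W$ becomes a smooth cobordism from $X$ to $X'$. It is an $s$-cobordism by the topological invariance of the Whitehead torsion. \qed

\section{Classification for manifolds with trivial first homology}\label{sec:B}

This last section contains the proofs of Theorem~B and Corollary~C. The additional point is that a perfect fundamental group can be killed by $k$-moves, however large $k$ is.

\subsection{Two lemmas}

The first lemma is a variation on Wall's construction of $h$-cobordisms. We use the following consequence of his results \cite{Wall1,Wall2}. Let $\varphi:H_2(Q')\to H_2(Q)$ be an isometry between the intersection forms of two closed simply connected $4$-manifolds. Then, after connected sum with enough copies of $S^2\times S^2$, the isometry $\varphi\oplus\operatorname{Id}$ is induced by a diffeomorphism.

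\begin{lemma}\label{lem:Wall}
Let $X$ and $X'$ be closed connected $4$-manifolds with trivial first homology and isomorphic intersection forms. Then there is a closed simply connected $4$-manifold $Q$, containing families of spheres $A$ and $B$ as in \S\ref{subsec:N}, such that $A_i\cdot B_j=\delta_{ij}$, surgery along $A$ gives $X$, and surgery along $B$ gives $X'$.
\end{lemma}

\begin{proof}
We choose disjoint circles $c_1,\dots,c_n$ in $X$ which normally generate $\pi_1(X)$. Surgery along them gives a simply connected manifold $Q$, with belt spheres $A_1,\dots,A_n$. We represent a basis of the free abelian group $H_2(X)$ by surfaces which miss the circles. These surfaces span a sublattice $\Phi\subset H_2(Q)$ isometric to $H_2(X)$.

A parallel copy of $c_i$ is null-homologous in the complement of the circles. Capping it off in $Q$, we get a class $d_i\in H_2(Q)$ such that $d_i\cdot A_j=\delta_{ij}$. Since $\Phi$ is unimodular, we can add an element of $\Phi$ to $d_i$ so as to make it orthogonal to $\Phi$. Changing the framing of $c_i$ changes the parity of $d_i\cdot d_i$, so we can assume that all these numbers are even. After adding multiples of the $[A_j]$ to the $d_i$, we have $d_i\cdot d_j=0$ for all $i,j$. The classes $[A_i]$ and $d_i$ now form a hyperbolic basis of the orthogonal complement of $\Phi$, since $H_2(Q)$ has rank $b_2(X)+2n$.

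We do the same for $X'$, with the same $n$, and we obtain $Q'$, $\Phi'$, spheres $B_i$ and classes $d'_i$. Let $\varphi:H_2(Q')\to H_2(Q)$ be an isometry such that $\varphi(\Phi')=\Phi$, $\varphi([B_i])=d_i$ and $\varphi(d'_i)=[A_i]$. We add copies of $S^2\times S^2$ to $Q$ and $Q'$. For each copy, we add the sphere $S^2\times\{*\}$ to the family $A$ and the sphere $\{*\}\times S^2$ to the family $B$. It remains to identify $Q'$ with $Q$ by a diffeomorphism inducing $\varphi\oplus\operatorname{Id}$.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $P$ be a closed connected $3$-manifold, and let $R\subset P$ be a framed link whose components generate $H_1(P)$. For every $k\geq1$, one can transform $R$ into a link whose components normally generate $\pi_1(P)$ by adding split $0$-framed unknots, by slides and by $k$-moves.
\end{lemma}

\begin{proof}
Let $\pi:=\pi_1(P)$, and let $\rho\subset\pi$ be the normal closure of the components of $R$. The group $\pi/\rho$ is perfect, so that $\pi=\rho\cdot\Gamma_{k+1}\pi$. Let $x$ be one of finitely many generators of $\pi$, and write $x=uv$ with $u\in\rho$ and $v\in\Gamma_{k+1}\pi$. We add a split $0$-framed unknot, and we slide it over the components of $R$ until it represents $u$.

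The element $v$ is a product of iterated commutators of length $k+1$ and of their inverses. For each factor, we choose a tree clasper of degree $k$, disjoint from the link, whose root is a meridian of the new component and whose other leaves represent the entries of the commutator. By (C4), these $k$-moves can be chosen so that the new component represents $uv=x$. They do not alter the other components. We repeat this for each generator of $\pi$.
\end{proof}

\subsection{Proof of Theorem~B}

We start with (a)$\Rightarrow$(d). Let $Q$, $A$ and $B$ be given by Lemma~\ref{lem:Wall}, let $N$ be as in \S\ref{subsec:N}, and set $E:=Q\setminus\interior(N)$. Then $X=N_A\cup E$ and $X'=N_B\cup E$. The manifold $E$ is connected, and we have an exact sequence
$$
H_2(Q)\longrightarrow H_2(Q,E)\longrightarrow H_1(E)\longrightarrow H_1(Q)=0.
$$
Here $H_2(Q,E)\simeq H^2(N)$ is the free abelian group with one generator for each sphere, and the first map records the intersection numbers with the $A_i$ and the $B_j$. This map is surjective, because the intersection matrix of the spheres is unimodular. Hence $H_1(E)=0$.

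We choose a handle decomposition of $E$ relative to $\partial N$, without $0$-handles and with one $4$-handle. Let $Z_A$ and $Z_B$ be the $2$-handlebodies obtained by attaching its $1$-handles to $N_A$ and to $N_B$. Let $P$ be their common boundary, and let $R\subset P$ be the attaching link of the $2$-handles of $E$. Then
$$
X\approx_kZ_A[R]\qquad\text{and}\qquad X'\approx_kZ_B[R].
$$
The group $\pi_1(E)$ is the quotient of $\pi_1(P)$ by the normal closure of $R$, so that the components of $R$ generate $H_1(P)$. Let $R_1\subset P$ be the link produced by Lemma~\ref{lem:perfect}. Adding a split $0$-framed unknot is a birth, and slides do not change the $4$-manifold. Together with Lemma~\ref{lem:attach}, this shows that
$$
Z_A[R]\approx_kZ_A[R_1]\qquad\text{and}\qquad Z_B[R]\approx_kZ_B[R_1].
$$

Since $Z_A$ and $Z_B$ are $2$-handlebodies, $\pi_1(P)$ surjects onto their fundamental groups. Therefore $Z_A[R_1]$ and $Z_B[R_1]$ are simply connected. Let $Q_1$ be obtained from $N$ by attaching the same $1$-handles, followed by $2$-handles along $R_1$. We attach $3$-handles to $Q_1\times[0,1]$ along $A\times\{0\}$ and $B\times\{1\}$. The result is a cobordism from $Z_A[R_1]$ to $Z_B[R_1]$ which is a product along the boundary. Relative to either end it has only handles of index $2$ and $3$, so it is simply connected. The differential of its handle complex is the identity matrix $(A_i\cdot B_j)_{i,j}$. Thus it is a simply connected $h$-cobordism, hence an $s$-cobordism, and Theorem~\ref{thm:main} gives
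$$
Z_A[R_1]\approx_kZ_B[R_1].
$$
We conclude that $X\approx_kX'$, and (d) follows from Proposition~\ref{prop:trisection}.

The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) hold because $\Gamma_k\Torelli(\Sigma)\subset\mcg(\Sigma)[k]$, with equality for $k=1$. The implication (d)$\Rightarrow$(e) is Lemma~\ref{lem:invariants}\,(1). The intersection form is determined by the three Lagrangian subgroups of a trisection diagram \cite{FKSZ}, which gives (b)$\Rightarrow$(a). For the same reason, we can assign to each triple $f\cdot T\in\mathcal T$ the isomorphism class of the intersection form defined by $T$. Viewed in the free abelian group on such classes, this is a finite-type invariant of degree $0$. Hence (e)$\Rightarrow$(a). \qed

\subsection{Proof of Corollary~C}

By Theorem~A or Theorem~B, the manifolds $X$ and $X'$ are $Y_k$-equivalent for every $k$. Both assertions then follow from Lemma~\ref{lem:any} and Lemma~\ref{lem:invariants}. \qed

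\end{document}
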